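\documentclass[preprint,11pt,numbers,nopreprintline]{elsarticle}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\journal{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}
\newcommand{\pto}{\xrightarrow{\Pp}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccyc}{c_{\mathrm{cyc}}}

\begin{document}
\begin{frontmatter}
\title{How long does the deepest drawdown last?\\ A short proof of two ranking laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Where does the deepest drawdown of a random walk stand when drawdowns are ranked by duration? For iid increments of positive finite mean, Y.~Wu recently found two answers. If losses have an exponential moment, the deepest of $n$ episodes lasts a fraction $\rho+o_{\Pp}(1)$ of the longest duration, with an explicit $\rho\in(0,1)$, and its rank is $n^{1-\rho+o_{\Pp}(1)}$. If the loss tail is regularly varying, the leading positions of the two rankings agree with probability tending to one. We give a short proof of both laws, with the original hypotheses and modes of convergence. Each case rests on one moment bound. For light tails, a product of two geometric series bounds a joint exponential moment of depth and duration. For heavy tails, depth and rescaled duration exceed the largest single loss by an amount whose tail is lighter than the loss tail. One recovery estimate, which follows from the strong law, serves both cases. The proof needs neither the law of an episode given its exact depth nor any known asymptotics for excursions. It also covers Wu's extensions to growing lists and deterministic horizons.
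\end{abstract}
\end{frontmatter}

\section{Introduction}

A price that drifts upward still falls below its running peak again and again. Each such episode has a depth, which is the largest shortfall from the peak, and a duration, which is the time needed to regain the peak. A risk report may single out the worst episode by either measure, and the two choices need not agree; see Mahmoud~\cite{Mahmoud} on duration as a measure of risk.

Y.~Wu~\cite{Wu} compared the two choices for a random walk with iid increments of positive finite mean. They separate if losses have an exponential moment, and they agree if the loss tail is regularly varying. Our purpose is to give a simpler proof of this dichotomy. The two theorems and two corollaries below are Wu's, at their original strength.

The depth of an episode is the cycle maximum of a reflected random walk. Its tail was found by Iglehart~\cite{Iglehart} under Cram\'er's condition, and by Asmussen~\cite{Asmussen98} and Foss and Zachary~\cite{FZ} for heavy tails. Asmussen~\cite{Asmussen82} describes the path to a large maximum by an exponential change of measure. For bounded increments, Dembo and Karlin~\cite{DK} prove a strong law for the length of that part of the path.

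The duration corresponds to the busy period of a queue. Zwart~\cite{Zwart} obtains its tail under regular variation by relating it to the cycle maximum, and Denisov and Shneer~\cite{DS} treat first passage for general walks. Local relations between height and length are given by Perfilev and Wachtel~\cite{PW} for light-tailed lattice walks, and by H.~Wu and Xu~\cite{WuXu} for heavy-tailed L\'evy processes.

Write $H_i$ and $L_i$ for the depth and duration of episode $i$. Let $I_n$ be the deepest of the first $n$ episodes and $R_n$ its rank by decreasing duration. For light-tailed losses, Wu's law reads
\[
 \frac{L_{I_n}}{\max_{i\le n}L_i}\pto\rho\in(0,1),
 \qquad R_n=n^{1-\rho+o_{\Pp}(1)}.
\]
For regularly varying losses and drift $\mu$, it reads
\[
 \frac{\max_{i\le n}|H_i-\mu L_i|}{\max_{i\le n}H_i}\asto0,
 \qquad \Pp(R_n=1)\longrightarrow1.
\]

The proof in~\cite{Wu} is the only earlier one we know. For light tails, it identifies the law of the recovery given the exact depth and derives three joint estimates. It transfers them to the sample by dyadic blocking and by two selection arguments, according to whether a tilted mean is finite. For heavy tails, it starts from the theorems of~\cite{FZ,DS} and bounds a reciprocal-tail moment of the discrepancy between depth and duration. That bound requires control of the arrival time of a large loss and of the path both before and after it.

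We shorten the argument by proving upper and lower bounds on duration separately. Under light tails, a sum over the possible times of the trough and of the end of the episode bounds $\Ee e^{wH_1+sL_1}$ in one line (Proposition~\ref{prop:light}). This gives the upper bounds on both marginal tails and, by Borel--Cantelli, on the durations of the deepest episodes. For the lower bound we condition on the episodes that are \emph{not} selected. Selection then becomes a first-passage event, to which the strong Markov property applies directly. Under heavy tails, we compare depth and duration with the largest single loss of the episode (Proposition~\ref{prop:heavy}). The time of that loss plays no role, and the regularly varying cases of the asymptotics taken from~\cite{FZ,DS} come out as consequences. The opposite bound uses the same recovery estimate as the light-tailed case.

Several elementary steps follow~\cite{Wu}: the convexity argument for $\rho<1$, the use of a cyclic shift for the duration tail, the comparison of an episode with the preceding maximum, and the counting, gap and list-entry arguments that turn estimates into statements about ranks. Other borrowed devices are credited where they appear. Beyond basic probability, we quote three textbook results: the ladder theorem for a walk with positive mean, Cram\'er's theorem at a single level, and the limit law for the largest iid observations. Each is stated where it is first used.

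Section~\ref{sec:model} sets up the model and proves two lemmas common to both cases. Section~\ref{sec:results} states the ranking laws. They are proved in Sections~\ref{sec:light} and~\ref{sec:heavy}, and Section~\ref{sec:calendar} treats a fixed observation horizon.

\section{Model and drawdown ranks}\label{sec:model}

\subsection{Episodes and their ranks}

Let $S_n=X_1+\dots+X_n$, with $S_0=0$, have iid increments satisfying
\begin{equation}\label{eq:common}
 \Ee|X_1|<\infty,\qquad \mu=\Ee X_1>0,\qquad q=\Pp(X_1<0)>0.
\end{equation}
With $r_0=0$, the start, end, duration and depth of episode $i$ are
\begin{align*}
 g_i&=\inf\{n>r_{i-1}:X_n<0\}-1,& r_i&=\inf\{n>g_i:S_n\ge S_{g_i}\},\\
 L_i&=r_i-g_i,& H_i&=S_{g_i}-\min_{g_i\le j\le r_i}S_j.
\end{align*}
List the first $n$ episodes as $I_{n,1},\dots,I_{n,n}$ by decreasing depth and as $J_{n,1},\dots,J_{n,n}$ by decreasing duration. The earlier episode wins a tie. Let $R_{n,j}$ be the position of $I_{n,j}$ in the second list. Put $I_n=I_{n,1}$, $R_n=R_{n,1}$, and
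\[
 H_n^*=\max_{i\le n}H_i,\qquad L_n^*=\max_{i\le n}L_i,\qquad
 O_{n,k}=\frac1k\,\#\{j\le k:R_{n,j}\le k\}.
\]

\subsection{Excursion representation}\label{sec:excursion}

Write $Y_j=-X_j$ for the losses and $Z_n=-S_n$ for the loss walk, and set
\[
 \tau=\inf\{n\ge1:Z_n\le0\},\qquad H^0=\max_{0\le j<\tau}Z_j.
\]
By the strong Markov property, the episodes are independent copies of the excursion $(Z_j)_{j\le\tau}$ conditioned on $Y_1>0$. We write $(H,L)$ for $(H_1,L_1)$. For an excursion event that forces $Y_1>0$, the probability for an episode is $1/q$ times the unconditioned one.

The ladder theorem~\cite[Section~XII.2]{Feller} concerns a random walk with finite positive mean. It states that the first passage time above zero and the height reached then have finite means, and that the walk stays positive at all times $n\ge1$ with positive probability. Applied to $S$, it gives $\Ee\tau<\infty$. By Wald's identity,
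\[
 \ccyc:=\Ee r_1=\Ee\tau/q<\infty.
\]

To allow for ties, call $U$ a \emph{half-line at} $h>0$ if $U=[h,\infty)$ or $U=(h,\infty)$. With $T_U=\inf\{n:Z_n\in U\}$, we have $\{H^0\in U\}=\{T_U<\tau\}$. This event has positive probability because $q>0$.

\subsection{Recovery times and exceedance counts}

The first lemma says that recovery is rarely faster than the drift allows.

\begin{lemma}\label{lem:recovery}
Fix $0<t<1/\mu$ and put $f_t(h)=\Pp(\max_{j\le th}S_j\ge h)$. For a half-line $U$ at $h$,
\begin{equation}\label{eq:recovery}
 \Pp(L\le th\mid H\in U)\le\Pp(\tau-T_U\le th\mid T_U<\tau)\le f_t(h).
\end{equation}
Moreover, $f_t(h)\to0$ as $h\to\infty$, and $\sum_{m\ge1}f_t(c^m)<\infty$ for every $c>1$.
\end{lemma}
\begin{proof}
On $\{T_U<\tau\}$, the walk $S$ gains at least $h$ between $T_U$ and $\tau$. The strong Markov property gives \eqref{eq:recovery}. The strong law gives $\max_{j\le n}|S_j-\mu j|=o(n)$ almost surely, and hence $f_t(h)\to0$.

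For the series we use independent blocks, as in Prokhorov's classical criterion for the strong law. Cut time into consecutive blocks of lengths $\lfloor tc^m\rfloor$. Block $m$ ends at a time $O(c^m)$, so the largest gain of $S$ from the start of that block to a time within it is at most $\mu tc^m+o(c^m)$, almost surely. Thus this gain reaches $c^m$ for only finitely many $m$. These events are independent and have probabilities $f_t(c^m)$, so the series converges by the second Borel--Cantelli lemma.
\end{proof}

The second lemma is a standard fact about iid samples.

\begin{lemma}\label{lem:counts}
Let $B_i$ be iid with $x^{-1}\log\Pp(B_1>x)\to-\lambda$, where $0<\lambda<\infty$. For $0<y<1/\lambda$,
\begin{equation}\label{eq:counts}
 \#\{i\le n:B_i>y\log n\}=n^{1-\lambda y+o(1)}\quad\text{almost surely}.
\end{equation}
For fixed $j$, the $j$th largest of $B_1,\dots,B_n$ is almost surely asymptotic to $\lambda^{-1}\log n$.
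\end{lemma}
\begin{proof}
The count is binomial with mean $m_n=n^{1-\lambda y+o(1)}$. It lies outside $[m_n/2,2m_n]$ with probability at most $2e^{-m_n/8}$, which is summable. This proves \eqref{eq:counts} and the lower bound on the $j$th largest value. For $y>1/\lambda$ we have $\sum_i\Pp(B_i>y\log i)<\infty$, so $\max_{i\le n}B_i\le y\log n$ eventually, almost surely.
\end{proof}

\section{Two ranking laws}\label{sec:results}

The theorems and the corollary in this section are those of~\cite{Wu}. Assumption \eqref{eq:common} is in force throughout.

\subsection{Light-tailed losses}

Suppose that
\begin{equation*}\tag{L}\label{ass:light}
 \Ee e^{\eta Y_1}<\infty\qquad\text{for some }\eta>0.
\end{equation*}
For $\theta\ge0$ let $\psi(\theta)=\log\Ee e^{\theta Y_1}$, and put
\[
 \alpha=\sup\{\theta\ge0:\psi(\theta)\le0\},\qquad
 \beta=-\min_{[0,\alpha]}\psi,\qquad
 v=\begin{cases}\Ee[Y_1e^{\alpha Y_1}],&\psi(\alpha)=0,\\ \infty,&\psi(\alpha)<0.\end{cases}
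\]
The value $v=\infty$ is also allowed in the first case. With $1/\infty=0$, define
\[
 A=\frac1\mu+\frac1v,\qquad \rho=\frac{\beta A}{\alpha}.
\]

\begin{theorem}[Rank separation]\label{thm:light}
Under \eqref{ass:light}, we have $0<\rho<1$ and, almost surely,
\begin{equation}\label{eq:light-as}
 \frac{H_n^*}{\log n}\to\frac1\alpha,\qquad
 \frac{L_n^*}{\log n}\to\frac1\beta,\qquad
 \limsup_{n\to\infty}\frac{L_{I_n}}{L_n^*}=\rho.
\end{equation}
For each fixed $k$, jointly over $1\le j\le k$,
\begin{equation}\label{eq:light-p}
 \frac{L_{I_{n,j}}}{\log n}\pto\frac A\alpha,\qquad
 \frac{L_{I_{n,j}}}{L_n^*}\pto\rho,\qquad
 \frac{\log R_{n,j}}{\log n}\pto1-\rho.
\end{equation}
Almost surely, $\{I_{n,1},\dots,I_{n,k}\}\cap\{J_{n,1},\dots,J_{n,k}\}=\emptyset$ for all large $n$.
\end{theorem}

\subsection{Heavy-tailed losses}

Suppose instead that, for a slowly varying function $\ell$,
\begin{equation*}\tag{H}\label{ass:heavy}
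 \overline F(x)=\Pp(Y_1>x)=x^{-\gamma}\ell(x),\qquad\gamma>1.
\end{equation*}
Take $b_n\to\infty$ with $n\ccyc\overline F(b_n)\to1$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$.

\begin{theorem}[Rank agreement]\label{thm:heavy}
Under \eqref{ass:heavy},
\begin{equation}\label{eq:heavy-as}
 \frac1{H_n^*}\max_{i\le n}|H_i-\mu L_i|\asto0,\qquad
 \frac{L_{I_n}}{L_n^*}\asto1.
\end{equation}
For each fixed $k$,
\begin{equation}\label{eq:topk}
 \Pp(I_{n,j}=J_{n,j}\text{ for all }j\le k)\longrightarrow1,
\end{equation}
so that $\Pp(R_n=1)\to1$, and
\begin{equation}\label{eq:order-limit}
 \left(\frac{H_{I_{n,j}}}{b_n},\frac{\mu L_{I_{n,j}}}{b_n}\right)_{j=1}^k
 \dto\left(\Gamma_j^{-1/\gamma},\Gamma_j^{-1/\gamma}\right)_{j=1}^k.
\end{equation}
\end{theorem}

\subsection{Growing leading lists}

The estimates behind the two theorems also determine the overlap of longer lists.

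\begin{corollary}[Overlap of growing lists]\label{cor:overlap}
Let $k_n\to\infty$ be deterministic integers with $k_n=o(n)$. Then $O_{n,k_n}\pto0$ under \eqref{ass:light} and $O_{n,k_n}\pto1$ under \eqref{ass:heavy}. The convergence is almost sure if $k_n/\log n\to\infty$.
\end{corollary}

\subsection{Examples}

Two of the models in~\cite{Wu} illustrate the moment bounds proved below.

\paragraph{Example 1 (Gaussian model)}
For $X_1\sim N(\mu,\sigma^2)$ we have $\alpha=2\mu/\sigma^2$ and $\beta=\mu^2/(2\sigma^2)$. For $0\le s<\beta$, the interval on which $\psi<-s$ has length $\alpha\sqrt{1-s/\beta}$. Proposition~\ref{prop:light} shows that $\Ee e^{wH+sL}$ is finite whenever $w$ is smaller than this length. At $s=0$ the length decreases at rate $A=\alpha/(2\beta)$, which gives $\rho=1/2$.

\paragraph{Example 2 (Shifted Pareto model)}
Let $Y_1=V-3$, where $\Pp(V>x)=x^{-2}$ for $x\ge1$. The depth of an episode and its largest single loss both have infinite variance. By Proposition~\ref{prop:heavy}, their difference has finite variance.

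\section{Proofs for light-tailed losses}\label{sec:light}

Assume \eqref{ass:light}. We first prove the joint moment bound, the two marginal tail rates and a lower bound on the duration of a deep episode. We then apply them to the sample.

\subsection{Depth and duration estimates}

Since $\psi'(0+)=-\mu$ and $\psi(\theta)\to\infty$ as $\theta\to\infty$, we have $0<\alpha<\infty$. Fatou's lemma gives $\psi(\alpha)\le0$. Thus $\psi$ is continuous and strictly convex on $[0,\alpha]$ and negative in its interior, and
\begin{equation}\label{eq:slopes}
 \lim_{\theta\downarrow0}\frac{-\psi(\theta)}{\theta}=\mu,\qquad
 \lim_{\theta\uparrow\alpha}\frac{-\psi(\theta)}{\alpha-\theta}=v\in(0,\infty].
\end{equation}
Indeed, the second limit is $\psi'(\alpha-)$ if $\psi(\alpha)=0$, and is infinite otherwise. Let $\theta_*\in(0,\alpha]$ satisfy $\psi(\theta_*)=-\beta$. The tangents at $0$ and $\alpha$ give $\beta/\mu<\theta_*$ and $\beta/v\le\alpha-\theta_*$, the latter being trivial when $v=\infty$. Adding them shows that $0<\rho<1$.

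\begin{proposition}\label{prop:light}
If $0<\theta_1\le\theta_2\le\alpha$, $s\ge0$ and $\max\{\psi(\theta_1),\psi(\theta_2)\}<-s$, then
\begin{equation}\label{eq:moment}
 \Ee e^{(\theta_2-\theta_1)H+sL}<\infty.
\end{equation}
In particular, for every $A'>A$ there is $s\in(0,\alpha/A')$ such that
\begin{equation}\label{eq:tangent}
 \Ee e^{(\alpha-sA')H+sL}<\infty.
\end{equation}
\end{proposition}
\begin{proof}
The height $H^0$ equals $Z_j$ for some $j\le\tau-1$, and $Z_{\tau-1}\ge0$. Bounding one term by a sum, and using the independence of $Z_j$ and $Z_n-Z_j$, we obtain
\[
 \Ee e^{(\theta_2-\theta_1)H^0+s(\tau-1)}
 \le\sum_{0\le j\le n}\Ee e^{\theta_2Z_j+\theta_1(Z_n-Z_j)+sn}
 =\frac1{(1-e^{s+\psi(\theta_2)})(1-e^{s+\psi(\theta_1)})}.
\]
This proves \eqref{eq:moment}. For \eqref{eq:tangent}, write $A'=t+u$ with $t>1/\mu$ and $u>1/v$, and take $\theta_1=st$ and $\theta_2=\alpha-su$. As $s\downarrow0$, \eqref{eq:slopes} gives $-\psi(\theta_1)/s\to\mu t>1$ and $-\psi(\theta_2)/s\to vu>1$. So \eqref{eq:moment} applies for small $s$.
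\end{proof}

\begin{lemma}\label{lem:rates}
As $x\to\infty$, $x^{-1}\log\Pp(H>x)\to-\alpha$ and $x^{-1}\log\Pp(L>x)\to-\beta$.
\end{lemma}
\begin{proof}
The upper bounds follow from \eqref{eq:moment} and Markov's inequality. For depth, take $s=0$, $\theta_1\downarrow0$ and $\theta_2\uparrow\alpha$. For duration, take $\theta_1=\theta_2=\theta_*$ and $s\uparrow\beta$.

Both lower bounds come from the classical cyclic shift~\cite{Spitzer}. If $Z_n>0$, rotating $Y_1,\dots,Y_n$ to begin after the last minimum of $Z_0,\dots,Z_{n-1}$ makes every partial sum positive. The $n$ rotations have the same law and the same total, so
\begin{equation}\label{eq:cycle}
 \Pp(Z_n>x)\le n\,\Pp(\tau>n,\ H^0>x),\qquad x\ge0.
\end{equation}

Cram\'er's theorem at level zero states that $n^{-1}\log\Pp(Z_n\ge0)\to\inf_{\theta\ge0}\psi(\theta)$ for any iid real increments~\cite{CP}. Here the infimum is $-\beta$. Hence \eqref{eq:cycle} with $x=0$ gives
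\[
 \Pp(\tau>n)\ge\frac qn\,\Pp(Z_{n-1}\ge0)=e^{-\beta n+o(n)}.
\]

For depth we use subadditivity, in the spirit of~\cite{CP}. Restarting the walk when it first exceeds $x$ gives $\Pp(H^0>x+y)\ge\Pp(H^0>x)\Pp(H^0>y)$. By Fekete's lemma, $-x^{-1}\log\Pp(H^0>x)$ has a limit $\alpha'$. Let $0<\theta<\alpha'$, so that $\Ee e^{\theta H^0}<\infty$. Integrating \eqref{eq:cycle} against $\theta e^{\theta x}\,dx$ gives $e^{n\psi(\theta)}\le n\,\Ee e^{\theta H^0}$ for all $n\ge1$, and therefore $\psi(\theta)\le0$. Thus $\alpha'\le\alpha$.
\end{proof}

\begin{lemma}\label{lem:short}
Fix $0<A'<A$, and let $\pi(h)$ be the larger value of $\Pp(L\le A'h\mid H\in U)$ over the two half-lines $U$ at $h$. Then $\pi(h)\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
For $v=\infty$ this is Lemma~\ref{lem:recovery}. Otherwise write $A'=t+u$ with $0<t<1/\mu$ and $0<u<1/v$, and put $T=T_U$. By \eqref{eq:recovery}, it suffices to show that $\Pp(T\le uh)=o(\Pp(T<\tau))$.

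We use the usual exponential change of measure~\cite{Iglehart,Asmussen82}. Under $\widehat\Pp$, let the losses be iid with law $e^{\alpha y}\Pp(Y_1\in dy)$, which has mean $v$. The likelihood ratio of $\Pp$ to $\widehat\Pp$ at time $T$ is $e^{-\alpha Z_T}$. Hence, for every $B>0$,
\begin{align*}
 \Pp(T\le uh)&\le e^{-\alpha h}\,\widehat\Pp(T\le uh),\\
 \Pp(T<\tau)&\ge e^{-\alpha(h+B)}\bigl[\widehat\Pp(\tau=\infty)-\widehat\Pp(Z_T>h+B)\bigr].
\end{align*}
The first bound is $o(e^{-\alpha h})$ by the strong law. By the ladder theorem, $\widehat\Pp(\tau=\infty)>0$ and the ascending ladder height $\chi$ has finite mean under $\widehat\Pp$. Summing over the position of the last ladder point before $T$ gives $\widehat\Pp(Z_T>h+B)\le C\sum_{j\ge0}\widehat\Pp(\chi>B+j)$, where $C$ bounds the expected number of ladder points in a unit interval. For a large fixed $B$, the bracket is therefore bounded below by a positive constant, uniformly in $h$.
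\end{proof}

\subsection{Ranks of the deepest episodes}\label{sec:light-ranks}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
By Lemmas~\ref{lem:counts} and~\ref{lem:rates}, for each fixed $j$,
\begin{equation}\label{eq:scales}
 \frac{H_{I_{n,j}}}{\log n}\asto\frac1\alpha,\qquad
 \frac{L_{J_{n,j}}}{\log n}\asto\frac1\beta.
\end{equation}

Let $A'>A$, take $s$ as in \eqref{eq:tangent}, and put $V_i=(\alpha-sA')H_i+sL_i$. Since $\sum_i\Pp(V_i>\log i)\le\Ee e^{V_1}<\infty$, almost surely $\max_{i\le n}V_i\le\log n$ for large $n$. Take $i=I_{n,j}$, use \eqref{eq:scales}, and let $A'\downarrow A$. This gives
\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\frac{L_{I_{n,j}}}{\log n}\le\frac A\alpha
 \quad\text{almost surely}.
\end{equation}
As $A/\alpha<1/\beta$, comparison with \eqref{eq:scales} shows that the two leading lists are eventually disjoint.

For the lower bound, let $n>k$, fix a set $\mathcal I\subset\{1,\dots,n\}$ of size $k$, and condition on the episodes outside $\mathcal I$. Let $i_0$ be the first of those episodes in the depth order. Then $\mathcal I$ is the set of the $k$ deepest exactly when every $i\in\mathcal I$ satisfies
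\[
 H_i\ge H_{i_0}\ \text{ if }i<i_0,\qquad H_i>H_{i_0}\ \text{ if }i>i_0.
\]
Each condition involves only one of the independent episodes in $\mathcal I$. Given the selected set and the other episodes, each selected episode therefore has the law $\Pp(\,\cdot\mid H\in U)$ for a half-line $U$ at $h_n=H_{I_{n,k+1}}$. For $0<A'<A$, Lemma~\ref{lem:short} and bounded convergence give
\[
 \Pp\Bigl(\min_{j\le k}L_{I_{n,j}}\le A'h_n\Bigr)\le k\,\Ee\pi(h_n)\longrightarrow0.
\]
With \eqref{eq:scales} and \eqref{eq:upper}, this proves the first two limits in \eqref{eq:light-p}. The upper limit in \eqref{eq:light-as} is at most $\rho$ by \eqref{eq:upper}, and equals $\rho$ because a subsequence converges almost surely.

Finally, put $C_n(y)=\#\{i\le n:L_i>y\log n\}$ and take $0<y_1<A/\alpha<y_2<1/\beta$. With probability tending to one, $y_1\log n<L_{I_{n,j}}\le y_2\log n$, and then $C_n(y_2)\le R_{n,j}\le C_n(y_1)$. Apply \eqref{eq:counts} and let $y_1,y_2\to A/\alpha$ to obtain the last limit in \eqref{eq:light-p}.
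\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:overlap} under \eqref{ass:light}]
Take $A'\in(A,\alpha/\beta)$ and $s$ as in \eqref{eq:tangent}. Then $\kappa=(\alpha-sA')/\alpha+s/\beta>1$. Fix $c\in(1/\kappa,1)$ and put $t_n=\log(n/k_n)$. Count the indices $i\le n$ with $H_i>ct_n/\alpha$, those with $L_i>ct_n/\beta$, and those with both. By Lemma~\ref{lem:rates}, the first two counts have means $k_ne^{(1-c+o(1))t_n}$. By \eqref{eq:tangent}, the third has mean $O(k_ne^{(1-c\kappa)t_n})=o(k_n)$.

All three counts are binomial. Given $\eps>0$, Chernoff's bounds show that the first two are at least $k_n$ and the third is at most $\eps k_n$, outside an event of probability $O(e^{-c_\eps k_n})$ with $c_\eps>0$. In that case every episode common to the two lists contributes to the third count, so $O_{n,k_n}\le\eps$. The exceptional probabilities tend to zero, and they are summable if $k_n/\log n\to\infty$.
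\end{proof}

\section{Proofs for heavy-tailed losses}\label{sec:heavy}

Assume \eqref{ass:heavy}. Comparison with the largest single loss will show that, on the scale $H_n^*$, no episode is too long for its depth. Lemma~\ref{lem:recovery} will show that none is too short.

\subsection{Comparison with the largest loss}

Let $\xi^0=\max_{1\le j\le\tau}Y_j$, and let $\xi$ be the largest single loss of the first episode. Each step of an excursion starts at a nonnegative level, so $\xi\le H$. Decomposing at the first loss above $x$ and using monotone convergence gives
\begin{equation}\label{eq:xi}
 \Pp(\xi^0>x)=\overline F(x)\sum_{j\ge1}\Pp(\tau\ge j,\ Y_1,\dots,Y_{j-1}\le x)
 \sim\Ee\tau\,\overline F(x).
\end{equation}

\begin{proposition}\label{prop:heavy}
Fix $0<\nu<\mu$ and put $\Delta=\max\{H,\nu(L-1)\}-\xi\ge0$. Then $\Ee\Delta^p<\infty$ for some $p>\gamma$. Consequently,
\begin{equation}\label{eq:heavy-tail}
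 \Pp(H>x)\sim\Pp(\xi+\Delta>x)\sim\ccyc\overline F(x).
\end{equation}
\end{proposition}
\begin{proof}
We use a crude form of the truncation method of Fuk and Nagaev~\cite{FN}. Since $\gamma>1$, we can fix $\delta>0$ with $2\gamma(1-\delta)-(1+\delta)>\gamma$. For large $x$, put
\[
 u=x^{1-\delta},\qquad m=\bigl\lceil(x+x^{1+\delta})/\nu\bigr\rceil,\qquad
 Z'_j=\sum_{i=1}^j\bigl(\min(Y_i,u)+\nu\bigr).
\]
For $u\ge\nu$ we have $u|e^{Z'_1/u}-1|\le e^2(|Y_1|+\nu)$. Dominated convergence gives $u(\Ee e^{Z'_1/u}-1)\to\nu-\mu<0$, so $\Ee e^{Z'_1/u}\le1$ for large $x$. Consider three events.
\begin{enumerate}
\item[(i)] $\xi^0>x^{1+\delta}$. By \eqref{eq:xi}, this has probability $x^{-\gamma(1+\delta)+o(1)}$.
\item[(ii)] Some $j\le\tau$ has $Y_j>u$, and one of $Y_{j+1},\dots,Y_{j+m}$ also exceeds $u$. Since $\{\tau\ge j\}$ depends only on $Y_1,\dots,Y_{j-1}$, the probability is at most $\Ee\tau\,m\overline F(u)^2=x^{1+\delta-2\gamma(1-\delta)+o(1)}$.
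\item[(iii)] $Z'_j>x$ for some $j\le m$. By Markov's inequality, the probability is at most $me^{-x/u}=me^{-x^\delta}$.
\end{enumerate}
Their union has probability $O(x^{-p'})$ for some $p'>\gamma$.

Suppose that $Y_1>0$ and that none of these events occurs. For $1\le j\le\min(m,\tau-1)$, at most one of $Y_1,\dots,Y_j$ exceeds $u$, and such a loss is at most $\xi^0$. Therefore
\[
 Z_j+\nu j\le Z'_j+\xi^0\le x+\xi^0\le\nu m.
\]
As $Z_j>0$, the value $j=m$ is impossible. Hence $\tau\le m$, and the display holds for all $1\le j<\tau$. It gives $\max\{H^0,\nu(\tau-1)\}\le x+\xi^0$. Thus $\Pp(\Delta>x)=O(x^{-p'})$, and $\Ee\Delta^p<\infty$ for $\gamma<p<p'$.

For $0<\eps<1$, the inequalities $\xi\le H\le\xi+\Delta$ give
\[
 \Pp(\xi>x)\le\Pp(H>x)\le\Pp(\xi+\Delta>x)
 \le\Pp(\xi>(1-\eps)x)+\Pp(\Delta>\eps x).
\]
The last term is $o(\overline F(x))$. Now \eqref{eq:heavy-tail} follows from \eqref{eq:xi} and regular variation on letting $\eps\downarrow0$.
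\end{proof}

\subsection{Agreement of the leading ranks}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
By \eqref{eq:heavy-tail}, Lemma~\ref{lem:counts} applies to $\log H_i$ and gives $H_n^*=n^{1/\gamma+o(1)}$ almost surely. Let $\Delta_i$ be the value of $\Delta$ in episode $i$. Since $\sum_i\Pp(\Delta_i^p>i)<\infty$, almost surely $\max_{i\le n}\Delta_i=O(n^{1/p})=o(H_n^*)$. From $\nu(L_i-1)\le H_i+\Delta_i$ we obtain
\begin{equation}\label{eq:not-long}
 \max_{i\le n}(\mu L_i-H_i)\le\bigl(\mu/\nu-1+o(1)\bigr)H_n^*
 \quad\text{almost surely}.
\end{equation}

For the opposite bound, fix $\eps\in(0,1)$ and put $c=1+\eps$ and $t=(1-\eps)/\mu$. Let $G_m$ be the first index $i$ with $H_i>c^{m+1}/\eps$. It is geometric, and $\{G_m\ge i\}$ is independent of episode $i$. A union bound, \eqref{eq:recovery} and \eqref{eq:heavy-tail} give
\[
 \Pp(\exists\,i\le G_m:H_i\ge c^m,\ L_i\le tc^m)
 \le\frac{\Pp(H\ge c^m)\,f_t(c^m)}{\Pp(H>c^{m+1}/\eps)}
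 =O\bigl(f_t(c^m)\bigr).
\]
By Lemma~\ref{lem:recovery} and Borel--Cantelli, almost surely none of these events occurs for $m$ at least some finite $m_0$. Let $n$ be so large that $\eps H_n^*\ge c^{m_0}$, and consider $i\le n$ with $H_i\ge\eps H_n^*$. Choose $m\ge m_0$ with $c^m\le H_i<c^{m+1}$. Then $H_n^*<c^{m+1}/\eps$, so $i\le n<G_m$. Hence $\mu L_i>(1-\eps)c^m\ge(1-2\eps)H_i$. Every other $i\le n$ has $H_i<\eps H_n^*$, and so
\begin{equation}\label{eq:not-short}
 \max_{i\le n}(H_i-\mu L_i)\le2\eps H_n^*
 \quad\text{for all large }n,\text{ almost surely}.
\end{equation}

Put $D_n=\max_{i\le n}|H_i-\mu L_i|$. Letting $\nu\uparrow\mu$ in \eqref{eq:not-long} and $\eps\downarrow0$ in \eqref{eq:not-short} along sequences gives $D_n/H_n^*\asto0$. Both $\mu L_{I_n}$ and $\mu L_n^*$ are within $D_n$ of $H_n^*$, which proves \eqref{eq:heavy-as}.

By \eqref{eq:heavy-tail}, $n\Pp(H>b_nx)\to x^{-\gamma}$ for every $x>0$. For any iid sequence with this property, the classical limit law for upper order statistics~\cite[Section~4.2]{EKM} states that
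\[
 (H_{I_{n,j}}/b_n)_{j=1}^{k+1}\dto(\Gamma_j^{-1/\gamma})_{j=1}^{k+1}.
\]
In particular $H_n^*/b_n$ is tight, so $D_n/b_n\pto0$, and \eqref{eq:order-limit} follows. The limit points are almost surely distinct. With probability tending to one, therefore, $H_{I_{n,j}}-H_{I_{n,j+1}}>2D_n$ for all $j\le k$. On this event, each of the $k$ deepest episodes is strictly longer than every episode after it in the depth order. This proves \eqref{eq:topk}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:overlap} under \eqref{ass:heavy}]
Let $0<t<1/\mu$, $0<\nu<\mu$ and $h=x/(\mu t)$. By \eqref{eq:recovery} and the definition of $\Delta$,
\[
 (1-f_t(h))\Pp(H>h)\le\Pp(H>x,\ \mu L>x)\le\Pp(\mu L>x)
 \le\Pp(\xi+\Delta>\nu x/\mu-\nu).
\]
Apply \eqref{eq:heavy-tail} to the outer terms, and let $t\uparrow1/\mu$ and $\nu\uparrow\mu$. Both middle terms are then seen to be asymptotic to $\ccyc\overline F(x)$.

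Given $\eps\in(0,1/2)$, regular variation provides $x_n\to\infty$ with $n\ccyc\overline F(x_n)\sim(1-\eps)k_n$. Count the indices $i\le n$ with $H_i>x_n$, those with $\mu L_i>x_n$, and those with both. Each count is binomial with mean asymptotic to $(1-\eps)k_n$. All three lie in $[(1-2\eps)k_n,k_n]$ outside an event of probability $O(e^{-c_\eps k_n})$ with $c_\eps>0$. In that case every index in the third count belongs to both leading lists, so $O_{n,k_n}\ge1-2\eps$. Both assertions follow as in the light-tailed case.
\end{proof}

\section{Deterministic observation horizons}\label{sec:calendar}

Let $K_N=\max\{i:r_i\le N\}$ be the number of episodes completed by time $N$. The strong law gives $K_N/N\asto1/\ccyc$. Statistics that are undefined because $K_N$ is too small may be given arbitrary values.

\begin{corollary}[Observation-time rank laws]\label{cor:calendar}
Theorems~\ref{thm:light} and~\ref{thm:heavy} hold for the first $K_N$ episodes as $N\to\infty$, with $\log n$ replaced by $\log N$ and $b_n$ by any $a_N\to\infty$ such that $N\overline F(a_N)\to1$. For deterministic integers $k_N\to\infty$ with $k_N=o(N)$, we have $O_{K_N,k_N}\pto0$ under \eqref{ass:light} and $O_{K_N,k_N}\pto1$ under \eqref{ass:heavy}.
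\end{corollary}
\begin{proof}
The almost-sure statements, including \eqref{eq:counts}, transfer pathwise, since $K_N$ increases through all positive integers and $\log K_N\sim\log N$.

Choose deterministic integers $n_\pm\sim N/\ccyc$ with $\Pp(n_-\le K_N\le n_+)\to1$. By exchangeability, episode $i$ enters a given leading list of size $k$ on arrival with probability at most $k/i$, because ties go against it. The expected number of entries into the two lists for $n_-<i\le n_+$ is thus at most $2k(n_+-n_-)/n_-=o(k)$.

For fixed $k$, both ordered lists at $K_N$ therefore equal those at $n_-$ with probability tending to one. This transfers the first two limits in \eqref{eq:light-p}, and the third follows from \eqref{eq:counts} as in Section~\ref{sec:light-ranks}. It also transfers \eqref{eq:topk} and \eqref{eq:order-limit}, since $a_N\sim b_{n_-}$ by regular variation.

For $k=k_N$, each entry changes the overlap by at most $1/k_N$, so $O_{K_N,k_N}-O_{n_-,k_N}\pto0$. The proof of Corollary~\ref{cor:overlap} applies to the pairs $(n_-,k_N)$ and gives the limits.
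\end{proof}

\section{Conclusion}

Both ranking laws follow from two one-sided bounds on duration. The upper bound is a moment estimate for a single episode, which Borel--Cantelli extends to the whole sample. It is a joint exponential moment under light tails, and a moment of the excess over the largest loss under heavy tails. The lower bound comes from stopping the episode when it first reaches a given depth and applying the strong law to the recovery. When $v<\infty$, a change of measure adds the time spent on the descent. Ranks, overlaps and fixed horizons are then handled by counting.

\end{document}
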